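# Compact and complete realizations of Hermitian curvature models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brozos-Vázquez, Gilkey, Kang and Nikčević showed that every curvature tensor satisfying the Gray identity is realized by a germ of a Hermitian metric with constant scalar and ⋆-scalar curvature. We determine, in every dimension, exactly which tensors are realized by such a metric on a *compact* manifold. In complex dimension at least three, we show that all of them are realized by a *complete* metric of this kind. In both results the torsion at the point is prescribed together with the curvature.

## 1. Introduction

Let $V=\mathbb C^n$, $n\ge2$, carry its standard Hermitian structure. For an algebraic curvature tensor $A$ on $V$ put
$$\rho(x,y)=\sum_aA(e_a,x,y,e_a),\qquad \rho^\star(x,y)=\sum_aA(e_a,x,Jy,Je_a),$$
where $\{e_a\}$ is a real orthonormal basis. Let $\tau,\tau^\star$ be their traces. We call $A$ a *Gray tensor* if it vanishes on any four vectors of $V^{1,0}$. This is the Gray identity, which holds on every Hermitian manifold [6].

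**Previous results.** The main theorem of [1], with the remark following it, says that every Gray tensor is the curvature at a point $P$ of a Hermitian metric with $\tau,\tau^\star$ constant and $d\omega(P)=0$. There are almost Hermitian, Kähler and para-Hermitian analogues [2, 3, 4]; see the survey [5]. These results are local, and [1] points out that its manifolds are neither compact nor complete. A cutoff transplants a germ to a compact manifold, but destroys both scalar curvature conditions.

On compact manifolds, Yamabe-type theorems [7, 8] make one scalar quantity constant, with no control of the curvature tensor at a point. It is also known that $\int(\tau-\tau^\star)\ge0$, with equality exactly for balanced metrics ([9], [10, Theorem 2.1]). I know of no earlier global realization theorem in this setting.

**New results.** Let $T:\Lambda^2V^{1,0}\to V^{1,0}$ be complex linear, and set
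$$\theta_T(X)=\operatorname{tr}T(X,\cdot),\qquad B_T(X,Y)=\operatorname{tr}\big(T(X,\cdot)\circ T(Y,\cdot)\big).$$
A Hermitian manifold *realizes* $(A,T)$ if, in some unitary frame at some point $P$, its Riemann tensor is $A$ and its Chern torsion is $T$. Prescribing $T$ is equivalent to prescribing $d\omega(P)$. Write $\rho^{2,0}$ for the restriction of $\rho$ to $V^{1,0}\times V^{1,0}$.

**Theorem 1.** *The pair $(A,T)$ is realized by a compact Hermitian manifold with $\tau$ and $\tau^\star$ constant if and only if $A$ is a Gray tensor and one of the following holds:*

- *(i) $\tau(A)>\tau^\star(A)$;*
- *(ii) $\tau(A)=\tau^\star(A)$, $\rho^\star$ is symmetric, $\theta_T=0$, and $\rho^{2,0}=-\frac12B_T$.*

*The complex manifold can be chosen projective. In case (i) it can be $\Sigma\times E^{n-1}$, where $E$ is an elliptic curve, $\Sigma=\mathbb{CP}^1$ if $3\tau\ge\tau^\star$, and $\Sigma$ has genus two otherwise.*

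**Corollary 2.** *A Gray tensor $A$ is realized by a compact Hermitian manifold with $\tau$ and $\tau^\star$ constant if and only if either $\tau>\tau^\star$, or $\tau=\tau^\star$ and*

- *for $n=2$: $A$ is a Kähler tensor;*
- *for $n=3$: $\rho^\star$ is symmetric and $\operatorname{rank}\rho^{2,0}\ne2$;*
- *for $n\ge4$: $\rho^\star$ is symmetric.*

**Theorem 3.** *Let $A$ be any Gray tensor and let $T$ be arbitrary.*

- *(a) If $n\ge3$, or if $n=2$ and $\tau\ge\tau^\star$, then $(A,T)$ is realized by a complete Hermitian manifold with $\tau$ and $\tau^\star$ constant.*
- *(b) For every $n\ge2$, $(A,T)$ is realized by a Hermitian metric of constant scalar curvature on a projective manifold.*

Taking $T=0$ in (a) gives the full conclusion of [1] on a complete manifold. I do not decide whether complete realizations with both curvatures constant always exist when $n=2$ and $\tau<\tau^\star$.

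The proofs start from background metrics at which the scalar curvature map is a submersion (§3). The desired curvature and torsion are then inserted at a very small scale (§4). Case (ii) needs additional perturbations near $P$: bumps of torsion when $n\ge3$ (§5), and blow-ups when $n=2$ (§6).

## 2. Identities and flat algebra

We write $\delta$ for the codifferential and $\Delta=\delta d\ge0$. The Chern connection $\nabla^c$ has torsion $T_{ij}^k=g^{k\bar l}(\partial_ig_{j\bar l}-\partial_jg_{i\bar l})$ and scalar curvature $s^c=-2g^{i\bar j}\partial_i\partial_{\bar j}\log\det(g_{k\bar l})$. The Lee form is defined by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$, and $\theta_i=T_{ik}^k$. *Balanced* means $\theta=0$. We use Gauduchon's formulas ([9]; see [10, (2.17) and Theorem 1.1]):
$$\tau-\tau^\star=2\delta\theta+|\theta|^2,\qquad \tau+\tau^\star=2s^c-|d\omega|^2-|\theta|^2.\tag{2.1}$$

For vectors $Y,Z$ of type $(1,0)$ we also have
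$$\rho(Y,Z)=-\tfrac12\big[(\nabla^c_Y\theta)Z+(\nabla^c_Z\theta)Y+B_T(Y,Z)\big],\qquad \rho^\star(Y,Z)=\tfrac12d\theta(Y,Z).\tag{2.2}$$
Indeed, on $(1,0)$-fields the Levi-Civita connection is $\nabla^c-\frac12T$, and $\nabla^c$ has no $(2,0)$-curvature. Hence (compare [11, Lemma 7])
$$\begin{aligned}R(X,Y)Z={}&-\tfrac12(\nabla^c_XT)(Y,Z)+\tfrac12(\nabla^c_YT)(X,Z)-\tfrac12T(T(X,Y),Z)\\&+\tfrac14T(X,T(Y,Z))-\tfrac14T(Y,T(X,Z)).\end{aligned}$$
Let $C(Y,Z)$ be the trace over $X\in T^{1,0}$. On $(1,0)$-vectors, $\rho=C+C^t$ and $\rho^\star=C-C^t$. Symmetrizing gives the first formula. The Bianchi identity gives $C(Y,Z)-C(Z,Y)=-\operatorname{tr}_{T^{1,0}}R(Y,Z)=\frac12d\theta(Y,Z)$, which is the second.

**Necessity in Theorem 1.** Integrating (2.1) gives $(\tau-\tau^\star)\operatorname{Vol}=\int|\theta|^2$. So either (i) holds or $\theta\equiv0$. Since $\rho^\star(Jx,Jy)=\rho^\star(y,x)$, the tensor $\rho^\star$ is symmetric exactly when it vanishes on $V^{1,0}\times V^{1,0}$. Thus $\theta\equiv0$ and (2.2) give (ii). ∎

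Let $g_0$ be the flat metric $g_{i\bar j}=\delta_{ij}$, and let $h=(h_{i\bar j})$ be a Hermitian variation. Primes denote linearizations. At $g_0$,
$$\theta'(h)_i=\partial_i\operatorname{tr}h-\partial_kh_{i\bar k},\qquad(\tau-\tau^\star)'=2\delta\theta',\qquad(\tau+\tau^\star)'=2\Delta\operatorname{tr}h.\tag{2.3}$$
So the symbol of $(\tau',\tau^{\star\prime})$ is equivalent to $h\mapsto(|\xi|^2\operatorname{tr}h,\ \xi^*h\xi)$, which is surjective for $\xi\ne0$.

For homogeneous quadratic $h$, the curvature of $g_0+h$ at $0$ is
$$\mathcal R(h)_{abcd}=\tfrac12(\partial_a\partial_ch_{bd}+\partial_b\partial_dh_{ac}-\partial_a\partial_dh_{bc}-\partial_b\partial_ch_{ad}).$$
From [1, §3] we use the fact that every Gray tensor equals $\mathcal R(h)$ for some Hermitian $h$.

**Lemma 4.**

- *(a) Every $T$ is the torsion at $0$ of $g_0+h$ for a linear $h$ with $\operatorname{tr}h=0$.*
- *(b) A Gray tensor with $\tau=\tau^\star=0$ equals $\mathcal R(h)$ with $\operatorname{tr}h=0$ and $\partial_{\bar i}\partial_kh_{i\bar k}=0$.*
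- *(c) A Gray tensor with $\tau=\tau^\star$, $\rho^\star$ symmetric and $\rho^{2,0}=0$ equals $\mathcal R(h)$ with $\theta'(h)=0$.*

*Proof.* Call $\partial_iW_j+\overline{\partial_jW_i}$, with $W$ holomorphic, a *gauge term*. It is a Lie derivative of $g_0$, so its linearized torsion and curvature vanish. Its trace is an arbitrary real pluriharmonic function. For (a), take $h_{j\bar l}=\frac12(T_{ij}^lz_i+\overline{T_{il}^jz_i})$ and remove the trace by a gauge term.

For trace-free matrices $B=B^*$ and $C=-C^*$ put
$$h^B_{i\bar j}=\delta_{ij}B_{kl}z_k\bar z_l-B_{ij}|z|^2,\qquad h^C_{i\bar j}=C_{il}\bar z_lz_j-\bar z_iC_{kj}z_k.$$
Both satisfy $\partial_a\partial_bh_{cd}=-\partial_c\partial_dh_{ab}$, so both lie in $\ker\mathcal R$. Moreover
$$\operatorname{tr}h^B=nB_{kl}z_k\bar z_l,\qquad\theta'(h^B+h^C)_i=n(B-C)_{il}\bar z_l.$$

Write the given tensor as $\mathcal R(h)$. In (b), $\operatorname{tr}h$ is harmonic by (2.3), so some $h^B$ and a gauge term remove it. The second equation then follows from (2.3).

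In (c), formula (2.2) gives $\partial_j\theta'_i=0$, so $\theta'_i=N_{il}\bar z_l$. The trace $\operatorname{tr}N=\partial_{\bar i}\theta'_i$ is real by (2.3), and it vanishes because $\tau=\tau^\star$. So some $h^B+h^C$ removes $N$. ∎

When $n=2$, $\theta_T=0$ means $T=0$, and $\theta'(h)=0$ means that $g_0+h$ is Kähler. So for $n=2$, condition (ii) says exactly that $T=0$ and $A$ is Kähler.

The next lemma localizes these polynomials. For compactly supported solutions of other underdetermined systems, see Delay [13].

**Lemma 5.** *Consider either of the systems*

- *(a) $\operatorname{tr}h=0$ and $\partial_{\bar i}\partial_kh_{i\bar k}=0$, with $n\ge2$;*
- *(b) $\operatorname{tr}h=0$ and $\partial_kh_{i\bar k}=0$, with $n\ge3$.*

*Every homogeneous polynomial solution agrees near $0$ with a smooth solution supported in the unit ball.*

*Proof.* Let $N(\xi)$ be the kernel of the symbol. It consists of the trace-free Hermitian matrices with $\xi^*h\xi=0$ in case (a), and with $h\xi=0$ in case (b). Orthogonal projection onto $N(\xi)$ is a polynomial of degree two in $\xi\xi^*/|\xi|^2$. Multiplying it by $|\xi|^4$ gives a homogeneous polynomial $\Pi(\xi)$, and $\Pi(\partial)\phi$ is a solution for every $\phi$. Since we may cut off $\phi$, it suffices to write each solution of degree $k$ as $\Pi(\partial)\phi$ with $\phi$ a polynomial.

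Use the perfect pairing $\operatorname{tr}(B(\partial)h)$ between homogeneous Hermitian matrix polynomials of degree $k$. The annihilator of the image of $\Pi(\partial)$ consists of the $B$ with $B(\xi)\perp N(\xi)$ for all $\xi\neq0$. We must show that such a $B$ annihilates every solution.

(a) Here $B=a(\xi)I+b(\xi)\xi\xi^*$, with $b=B_{12}/(\xi_1\bar\xi_2)=B_{21}/(\xi_2\bar\xi_1)$. The denominators are coprime in $\mathbb C[\xi,\bar\xi]$. So $b$, and then $a$, are polynomials, and $B$ annihilates every solution.

(b) Here the compression of $B(\xi)$ to $\xi^\perp$ is scalar. With $\zeta=\xi^*$ and $\Pi_1=(\zeta\xi)I-\xi\zeta$, this says
$$(n-1)(\zeta\xi)\,\Pi_1B\Pi_1=\operatorname{tr}(\Pi_1B\Pi_1)\,\Pi_1.$$
This polynomial identity persists when the row $\zeta$ is independent of $\xi$. For a further row $\lambda$ and column $v$, let $\mathcal W\subset\mathbb C^{4n}$ be defined by $\lambda v=\lambda\xi=\zeta v=0$. The identity gives $(\zeta\xi)^3\lambda Bv=0$ on $\mathcal W$.

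The part of $\mathcal W$ where $\lambda\ne0$ and $v\neq0$ is a vector bundle over an irreducible variety, and the three equations have independent differentials there. The rest has dimension $3n-1<4n-3$. Thus $\mathcal W$ is an irreducible, generically reduced complete intersection, so its three equations generate a prime ideal. This ideal does not contain $\zeta\xi$, so it contains $\lambda Bv$. Taking bidegree $(1,1)$ in $(\lambda,v)$ gives $B=aI+\xi\eta_1+\eta_2\zeta$ with polynomial $a,\eta_1,\eta_2$. This annihilates every solution. ∎

In each fixed degree, the choices in Lemmas 4 and 5 can be made linearly.

## 3. Background metrics

Let $L$ be the linearization of $(\tau,\tau^\star)$ on Hermitian variations. Each manifold in this section is compact, or is a homogeneous Hermitian manifold, so local elliptic estimates are uniform. Norms without subscripts are $L^2$ norms. Call $g$ *nondegenerate* if $\tau,\tau^\star$ are constant and
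$$\|u\|\le C\|L^*u\|\qquad\text{for all }u\in C_c^\infty(M,\mathbb R^2).\tag{3.1}$$

Fix $\alpha\in(0,1)$. Since $L^*$ has injective symbol,
$$\|u\|_{W^{2,2}}\le C(\|L^*u\|+\|u\|).\tag{3.2}$$
If $g$ is nondegenerate, Lax–Milgram and interior elliptic estimates show that
$$LL^*:W^{4,2}\cap C^{4,\alpha}\to L^2\cap C^\alpha\quad\text{is an isomorphism.}\tag{3.3}$$
The Hölder norms here are uniform over $M$. This use of $LL^*$ follows Fischer and Marsden [12].

**Reduction to invariant functions.** In our examples a complex torus factor $\mathbb T$ acts by isometric translations with bounded generators. It is enough to check (3.1) for $\mathbb T$-invariant $u$, provided we then divide by the $N$-torsion subgroup of $\mathbb T$ for large $N$. Indeed, $L^*$ commutes with averaging over $\mathbb T$. On the quotient, functions with zero average satisfy $\|u\|\le CN^{-1}\|du\|$, so (3.2) gives (3.1) for them. The quotient is biholomorphic to the original manifold.

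**Proposition 6.** *All constants $\tau>\tau^\star$ are attained by a nondegenerate metric on the manifold $\Sigma\times E^{n-1}$ of Theorem 1.*

*Proof.* Put $q=\tau-\tau^\star$ and $\kappa=3\tau-\tau^\star$. Give $E^{n-2}$ a flat metric. On $\Sigma\times E$ use the torus-bundle ansatz (compare [17])
$$g=g_\Sigma+e^{2\beta}|dz+\mu|^2.$$
Here $z$ is the coordinate on $E$, while $\beta$ is a function and $\mu$ a $(1,0)$-form on $\Sigma$. Write $d\mu=F\omega_\Sigma$. Any complex function $F=F_1+iF_2$ of integral zero occurs in this way. With $dz+\mu=e^1+ie^2$, we have
$$\theta=2d\beta+e^{2\beta}(F_1e^2-F_2e^1),\qquad\delta\theta=2\Delta\beta-4|d\beta|^2,\qquad s^c=\tau_\Sigma+2\Delta\beta,$$
where $\Delta$ is the Laplacian of $g_\Sigma$. On a complex surface $|d\omega|=|\theta|$, so (2.1) becomes
$$\kappa=2\tau_\Sigma+12\Delta\beta-16|d\beta|^2,\qquad q=4\Delta\beta-4|d\beta|^2+e^{2\beta}|F|^2.\tag{3.4}$$

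If $\kappa\ne0$, take $\beta=0$ and $\tau_\Sigma=\kappa/2$. If $\kappa=0$, take $\beta$ on $\mathbb{CP}^1$ with $\int|d\beta|^2=\pi$. The first equation is then a Poisson equation for the conformal factor of $g_\Sigma$, solvable by Gauss–Bonnet. It is scale invariant, so we may enlarge $g_\Sigma$ until $q-4\Delta\beta+4|d\beta|^2>0$.

In both cases the second equation prescribes $|F|>0$. It remains to find a smooth phase $\phi$ with $\int e^{i\phi}d\nu=0$, where $\nu$ is the probability measure proportional to $|F|\omega_\Sigma$. For a Morse function $\psi$, the function $\phi(x)=2\pi\nu\{\psi\le\psi(x)\}$ is a continuous solution. The map $\phi\mapsto\int e^{i\phi}d\nu$ is a submersion there. So a smooth approximation can be corrected to a smooth solution.

Now take an invariant element of $\ker L^*$. It gives functions $f,v$ on $\Sigma$ with $\int_\Sigma(f\kappa'+vq')\omega_\Sigma=0$ for all variations of $(g_\Sigma,\beta,\mu)$. Varying $\mu$ shows that $ve^{2\beta}F$ is a constant $c$. If $c\neq0$, then $F/c$ is real and nowhere zero, contradicting $\int F\omega_\Sigma=0$. So $v=0$. Varying $g_\Sigma$ conformally, and then varying $\beta$, gives
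$$2\Delta f=\kappa f,\qquad3\Delta f=8\delta(f\,d\beta).$$
If $\kappa\ne0$, then $\beta=0$ and so $f=0$. If $\kappa=0$, then $f$ is constant and $f\Delta\beta=0$, so again $f=0$. By compactness and (3.2), estimate (3.1) holds for invariant functions. ∎

**Proposition 7.** *Constants $\tau=\tau^\star$ (for $n\ge2$) and $\tau<\tau^\star$ (for $n\ge3$) are attained by complete nondegenerate metrics.*

*Proof.* Take $M=X\times Y\times E^{n-m-1}$ with $m\in\{1,2\}$. Here $X$ is real hyperbolic space of curvature $-1$, viewed as an upper half-space in $\mathbb C^m$. The surface $Y$ is a round sphere, a flat torus or a hyperbolic plane, with any constant scalar curvature $\tau_Y$. Then
$$\tau=\tau_Y-2m(2m-1),\qquad\tau-\tau^\star=-4m(m-1).$$
After scaling, this gives all the required values.

Let $t$ be minus the logarithm of the height on $X$. Then $|dt|=1$, $\theta=2(m-1)dt$ and $\Delta t=-(2m-1)$. Also $\Delta_X\ge\frac14$ on $L^2$. Put $Z=\Delta_X+2m$. Let $u=(f,v)$ be a test function on $X\times Y$, and set $p=f-v$ and $e=\|L^*u\|$. Below, $O(e)$ refers to the $L^2$ norm.

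For $h=2\phi_1g_X+2\phi_2g_Y$ we have $\theta'=d_X(2(m-1)\phi_1+2\phi_2)+2m\,d_Y\phi_1$. The standard formula $\tau'=\Delta\operatorname{tr}_{\mathbb R}h+\delta\delta h-\langle\rho,h\rangle$ and (2.1) give
$$\begin{aligned}\tfrac12\tau'&=((2m-1)Z+2m\Delta_Y)\phi_1+(2\Delta_X+\Delta_Y-\tau_Y)\phi_2,\\ \tfrac12\tau^{\star\prime}&=Z\phi_1+(\Delta_Y-\tau_Y)\phi_2.\end{aligned}$$
Taking adjoints,
$$f=\tfrac1{2m}Z(Z+\Delta_Y)^{-1}p+O(e),\qquad 2\Delta_Xf+(\Delta_Y-\tau_Y)(f+v)=O(e).\tag{3.5}$$

Next take $h=\xi\odot d\psi+J\xi\odot Jd\psi$, where $\xi$ is a 1-form on $X$, $\psi$ is a function on $Y$, and $a\odot b=a\otimes b+b\otimes a$. The variations of $s^c$ and $|d\omega|^2$ vanish, and the $X$-component of $\theta'$ is $(\Delta\psi)\xi$. Hence
$$\tau'=2(\delta\xi)\Delta\psi,\qquad(\tau+\tau^\star)'=-2\langle\theta,\xi\rangle\Delta\psi.$$
Thus $\langle L^*u,h\rangle=2\langle d_Y\eta,d_Y(\psi\xi)\rangle$, where $\eta=d_Xp+(p-f)\theta$. Approximating $\eta$ by sums of products $\psi\xi$ gives
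$$d_Y\eta=O(e).\tag{3.6}$$

If $Y$ is compact, then $\tau_Y\ge0$, and we first treat the average of $u$ over $Y$. For this part, (3.5) gives $v=-(2m-1)f+O(e)$ and $(\Delta_X+(m-1)\tau_Y)f=O(e)$. So this part is $O(e)$.

On the remaining part, which is all of $u$ if $Y$ is hyperbolic, we have $\Delta_Y\ge\lambda$ for some $\lambda>0$. So (3.6) gives $\eta=O(e)$. By (3.5), it suffices to show $p=O(e)$. If $m=1$, then $\eta=d_Xp$ and we are done. If $m=2$, integration by parts and (3.5) give
$$\begin{aligned}\langle\eta,p\,dt\rangle&=-\tfrac32\|p\|^2+2\langle p-f,p\rangle\\&=\tfrac12\langle\Delta_Y(Z+\Delta_Y)^{-1}p,p\rangle+O(e)\|p\|.\end{aligned}$$
Suppose $\|p\|=1$ and $e\to0$ along a sequence. Then $\langle(Z+\lambda)^{-1}p,p\rangle\to0$. But $\eta=O(e)$ bounds $\|d_Xp\|$, and hence $\langle(Z+\lambda)p,p\rangle$. This contradicts the Cauchy–Schwarz inequality. ∎

**Kähler backgrounds.** Let $\Sigma$ have genus two. Choose a homomorphism $\pi_1\Sigma\to SO(3)$ fixing no nonzero vector, and let $M_0=(\mathbb H^2\times\mathbb{CP}^1)/\pi_1\Sigma$. This ruled surface is projective. Its locally symmetric Kähler metrics attain every value of $\tau$. Let $\gamma$ be the pullback of the area form of $\Sigma$.

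**Lemma 8.** *On $M_0\times E^{n-2}$, the map $(\phi,c)\mapsto\tau'(i\partial\bar\partial\phi+c\gamma)$ is an isomorphism $(C^{4,\alpha}/\mathbb R)\oplus\mathbb R\to C^\alpha$.*

*Proof.* On potentials the map is a multiple of the self-adjoint Lichnerowicz operator $\mathcal D^*\mathcal D$, where $\mathcal D=\bar\partial\nabla^{1,0}$ [15]. If $\phi$ is in its kernel, then $J\nabla\phi$ is a Killing field with a zero. Its lift is a sum of deck-invariant Killing fields of $\mathbb H^2$, $\mathbb{CP}^1$ and $\mathbb C^{n-2}$. The first two vanish and the third is parallel, so $\phi$ is constant. Finally, $\tau'(\gamma)$ is a nonzero constant. ∎

## 4. Inserting a prescribed jet

We treat two settings together. In each, $w$ denotes the unknown and $\bar w$ its background value.

**(H)** The background is nondegenerate, $w=g$, $S(w)=(\tau,\tau^\star)$, and $\mathcal Pf=L^*f$.

**(B)** Here $n\ge3$, the background $\bar\omega$ is that of Lemma 8, and $S(w)=\tau$. The unknown is $w=\omega^{n-1}$, which determines $\omega$ [16]. For $f=(\phi,c)$ we set $\mathcal Pf=(n-1)(i\partial\bar\partial\phi+c\gamma)\wedge\bar\omega^{n-2}$, a closed form.

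By (3.3) and Lemma 8, the $C^1$ map $\Phi(f)=S(\bar w+\mathcal Pf)-S(\bar w)$, with values in $L^2\cap C^\alpha$, has invertible derivative at $0$.

In holomorphic coordinates $x$ centered at any point $P$,
$$S(w)=a(w)\partial^2w+b(w,\partial w),$$
where $a,b$ are smooth and $b$ is quadratic in $\partial w$. Put $w_0=w(0)$ and $w_1=\partial w(0)$. A *profile* for $w$ is a pair of smooth tensors $H(y),K(y)$ on $\mathbb C^n$ with the following properties. The tensor $H$ has compact support and is linear near $0$. For all $k$, $|\partial^kK|\le C_k(1+|y|)^{-k}$. Finally,
$$a(w_0)\partial^2H=0,\qquad a(w_0)\partial^2K=-Q_H,\tag{4.1}$$
where $Q_H$ is the compactly supported function
$$Q_H=Da(w_0)[w_1y+H]\,\partial^2H+b(w_0,w_1+\partial H)-b(w_0,w_1).$$

In setting (B) we also require that $H$ is closed and that $K=(n-1)i\partial\bar\partial U\wedge\omega_0^{n-2}+K_2$. Here $\omega_0^{n-1}=w_0$, the function $U$ satisfies the same bounds as $K$, and $K_2$ is closed with compact support.

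Write $H_{(1)}$ and $K_{(2)}$ for the linear and quadratic Taylor terms at $0$.

**Proposition 9.** *Suppose profiles are given that depend smoothly on the 2-jet of $w=\bar w+\mathcal Pf$ at $P$, for $f$ near $0$. Assume that the supports and bounds are uniform, also for derivatives with respect to the jet. Then for some small $f$ there is a smooth complete $\tilde w$ with $S(\tilde w)=S(\bar w)$ whose 2-jet at $P$ is that of $w+H_{(1)}+K_{(2)}$. In setting (B), $\tilde w$ is closed.*

*Proof.* Let $\chi$ be a fixed cutoff in the chart, equal to $1$ near $P$. In setting (H) put
$$w_\varepsilon=w+\varepsilon H(x/\varepsilon)+\chi\,\varepsilon^2\hat K(x/\varepsilon),$$
where $\hat K$ is $K$ minus its Taylor polynomial of degree one. In setting (B), replace the last term by
$$(n-1)i\partial\bar\partial\big(\chi\,\varepsilon^4\hat U(x/\varepsilon)\big)\wedge\omega_0^{n-2}+\varepsilon^2K_2(x/\varepsilon),$$
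where $\hat U$ is $U$ minus its Taylor polynomial of degree three. We only use $K_2$ that are quadratic near $0$, and we assume this.

Then $w_\varepsilon$ has the stated 2-jet, and it is closed in setting (B). In both settings, in the chart,
$$w_\varepsilon=w+\varepsilon H(y)+\varepsilon^2K(y)+r_\varepsilon,\qquad y=x/\varepsilon,$$
with $\|r_\varepsilon\|_{C^3}=O(\varepsilon)$ and $r_\varepsilon(0)=O(\varepsilon^2)$. We claim that, uniformly for $f$ near $0$,
$$\|S(w_\varepsilon)-S(w)\|_{C^\alpha}=O(\varepsilon^{1-\alpha}).\tag{4.2}$$

The difference equals $(a(w_\varepsilon)-a(w))\partial^2w+I$, where
$$I=a(w_\varepsilon)\partial^2(w_\varepsilon-w)+b(w_\varepsilon,\partial w_\varepsilon)-b(w,\partial w).$$
By interpolation it suffices to show that $a(w_\varepsilon)-a(w)$ and $I$ are $O(\varepsilon)$ in $C^0$ and $O(1)$ in $C^1$. This is clear for the first. For $I$, fix a ball $|y|\le R$ containing the support of $H$. On this ball, in the $C^1$ norm with respect to $y$,
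$$w_\varepsilon=w_0+\varepsilon(w_1y+H)+O(\varepsilon^2),\qquad\partial_xw_\varepsilon=w_1+\partial H+O(\varepsilon).$$
Hence, in the same norm,
$$I=\varepsilon^{-1}a(w_0)\partial^2H+\big(a(w_0)\partial^2K+Q_H\big)+O(\varepsilon)=O(\varepsilon).$$
Outside the ball, the only term whose bounds are not immediate is $(a(w_\varepsilon)-a(w_0))\partial^2K(y)$. It is $O(|x||y|^{-2})=O(\varepsilon)$, and its $x$-derivative is $O(|y|^{-2})$. This proves (4.2).

The same estimate holds for the derivative with respect to $f$. Indeed, the tangent system $(w,\dot w)\mapsto(S(w),DS(w)\dot w)$ has the same quasilinear form. Differentiating (4.1) with respect to the jet shows that $(H,\dot H)$ and $(K,\dot K)$ satisfy (4.1) for this system. So the argument above applies to it, uniformly for $\dot w$ bounded in $C^{2,\alpha}$.

These errors are supported in a fixed compact set. Therefore $\Phi_\varepsilon(f)=S(w_\varepsilon)-S(\bar w)$ converges to $\Phi$ in $C^1$ near $f=0$. For small $\varepsilon$, the contraction $f\mapsto f-D\Phi(0)^{-1}\Phi_\varepsilon(f)$ gives a zero $f_\varepsilon$, and $f_\varepsilon\to0$. Let $\tilde w$ be the corresponding $w_\varepsilon$.

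It is uniformly close to $\bar w$, hence positive and complete. With the smooth inserted term now held fixed, $f_\varepsilon$ solves a quasilinear fourth-order system whose symbol is close to that of $D\Phi(0)$. This system is elliptic, so $\tilde w$ is smooth. ∎

To construct profiles we may assume that $w_0$ is standard. This is arranged by a complex linear change of coordinates depending smoothly on $w_0$, which also supplies the unitary frame at $P$.

**Proof of Theorem 1 in case (i), and of Theorem 3(a).** Use setting (H), with a background from Proposition 6 or 7 having the constants $\tau(A),\tau^\star(A)$.

By Lemmas 4(a) and 5(a), there is an $H$ solving the first equation of (4.1) such that $w+H_{(1)}$ has torsion $T$ at $0$.

Let $\sigma$ be the surjective symbol of $a(w_0)\partial^2$. The multiplier $\sigma^*(\sigma\sigma^*)^{-1}$ has a kernel that is homogeneous of degree $2-2n$ and smooth away from $0$. Convolving it with $-Q_H$ gives a solution $K_1$ of the second equation with the required bounds.

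By Lemmas 4(b) and 5(a), adding a compactly supported solution $K_2$ of the homogeneous equation changes the curvature at $0$ by an arbitrary Gray tensor with $\tau=\tau^\star=0$. Let $\mathcal I$ be the span of the curvature tensors of $S^{2n}$ and $\mathbb{CP}^n$. The map $(\tau,\tau^\star)$ is an isomorphism on $\mathcal I$. So we can choose $K=K_1+K_2$ such that the curvature of $w+H_{(1)}+K_{(2)}$ at $0$ equals $A$ modulo $\mathcal I$.

All these choices are smooth in the jet, so Proposition 9 applies. The resulting metric has the same $\tau,\tau^\star$ as $A$. Its curvature at $P$ is therefore exactly $A$. ∎

**Proof of Theorem 3(b).** Take a background from Proposition 6 with scalar curvature $\tau(A)$. Repeat the argument with $S=\tau$ and $\mathcal Pf=L^*(f,0)$.

There are now additional compactly supported solutions of the homogeneous equation, namely $\tau'(\phi h_2)h_1-\tau'(\phi h_1)h_2$ for constant Hermitian $h_1,h_2$ and $\phi\in C_c^\infty$. The symbols of $\tau'$ and $\tau^{\star\prime}$ are independent, so one of these solutions has $\tau^{\star\prime}\ne0$ at $0$. We can therefore match $A$ modulo the curvature tensor of $S^{2n}$ alone. The equation $S=\tau(A)$ fixes the remaining coefficient. ∎

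## 5. Case (ii) for $n\ge3$

Use setting (B), with background scalar curvature $\tau(A)$. Identify a variation of $w_0$ with the corresponding linear variation $h$ of $g_0$. The variation is closed exactly when $\theta'(h)=0$, and then $a(w_0)\partial^2h=\Delta\operatorname{tr}h$. Let $\mathcal N$ be the space of compactly supported solutions of system (b) of Lemma 5. Its elements are closed and solve the homogeneous equation.

For quadratic $h$ with $\theta'(h)=0$, let $\pi(h)$ be the trace-free part of the matrix $(\partial_i\partial_{\bar j}\operatorname{tr}h)$. If $\pi(h)=0$, then a gauge term and a multiple of $(\partial_i\partial_{\bar j}|z|^4)$ remove $\operatorname{tr}h$. By Lemma 5(b):

(∗) *If $\pi(h)=0$, some $K_2\in\mathcal N$, quadratic near $0$, has linearized curvature $\mathcal R(h)$ at $0$, modulo the curvature tensor of $\mathbb{CP}^n$.*

Both $T$ and the torsion of $w$ have zero trace. So Lemmas 4(a) and 5(b) give $H_0\in\mathcal N$, linear near $0$, such that $w+H_0$ has torsion $T$ at $0$. Let $R_0$ be the curvature at $0$ of this balanced germ. By (2.1), (2.2) and (ii), Lemma 4(c) applies to $A-R_0$. Thus $A-R_0=\mathcal R(h_*)$ with $\theta'(h_*)=0$.

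For $H\in\mathcal N$ equal to $H_0$ near $0$, solve $\Delta^2U=2Q_H$ by convolution with a multiple of $|y|^{4-2n}$. Then $K_1=(\partial_i\partial_{\bar j}U)$ solves the second equation of (4.1), and $\operatorname{tr}K_1=-\Gamma*Q_H$, where $\Gamma$ is the Newton kernel. We will choose $H$ so that
$$\pi\big((K_1)_{(2)}\big)=\pi(h_*).\tag{5.1}$$

Fix a nonzero $H^\circ\in\mathcal N$, and write $\tau(w_0+tH^\circ)=t^2Q^\circ+O(t^3)$. The metrics $\omega_t$ defined by $w_0+tH^\circ$ are balanced. Their Chern–Ricci forms are $i\partial\bar\partial$ of compactly supported functions, so $\int s^c\,dV_t=0$. By (2.1),
$$\int Q^\circ=-\tfrac12\int|d\dot\omega_0|^2<0.$$
The inequality is strict because a closed primitive $(1,1)$-form is harmonic, and so vanishes if it has compact support.

For large $|y|$ put $G(y)=-\big(\partial_i\partial_{\bar j}(\Gamma*Q^\circ)\big)(-y)$. This is a trace-free Hermitian matrix. For unit vectors $y$,
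$$R^{2n}G(Ry)\to c\,(\delta_{ij}-n\bar y_iy_j)\quad\text{as }R\to\infty,\qquad c\ne0.$$
These limits span the trace-free Hermitian matrices and have mean zero. So $0$ is interior to the convex hull of finitely many of them. We can therefore fix points $y_1,\dots,y_k$, far from $0$ and from each other, such that the $G(y_j)$ span and $\sum b_j^2G(y_j)=0$ for some $b_j>0$.

Take $H=H_0+\sum t_jH^\circ(\cdot-y_j)$. The supports are disjoint, so (5.1) becomes
$$\sum t_j^2G(y_j)+\sum t_j\ell_j=\ell_0,$$
where the matrices $\ell_0,\dots,\ell_k$ depend smoothly on the jet of $w$. Substitute $t=\Lambda s$ and divide by $\Lambda^2$. As $\Lambda\to\infty$, the equation tends to $\sum s_j^2G(y_j)=0$, which has $s=b$ as a regular solution. For a fixed large $\Lambda$, the implicit function theorem gives a solution depending smoothly on the jet.

Now apply (∗) to $h_*-(K_1)_{(2)}$, and put $K=K_1+K_2$. Proposition 9 gives a balanced metric on $M_0\times E^{n-2}$ with $\tau=\tau^\star=\tau(A)$ and torsion $T$ at $P$. Its curvature at $P$ equals $A$ modulo the tensor of $\mathbb{CP}^n$. The scalar curvatures agree, so it equals $A$. ∎

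## 6. Case (ii) for $n=2$

We must realize a Kähler tensor $A$ on a compact Kähler surface of constant scalar curvature. We adapt the gluing method of Arezzo and Pacard [14] (see also [15]) to blow-up points that collapse to $P$.

Take $(M_0,\omega)$ with scalar curvature $\tau(A)$. Choose coordinates at $P$ with $\omega=\omega_0+O(|z|^2)$, where $\omega_0=i\partial\bar\partial|z|^2$. Recall that $\omega_0+\varepsilon^2i\partial\bar\partial\log|z|^2$ is the scalar-flat Burns metric on the blow-up of $\mathbb C^2$ [15].

**Choice of points.** For $|y|=1$, let $\mathcal B(y)$ be the linearized curvature at $0$ of $i\partial\bar\partial\log|z-y|^2$. It lies in the space $\mathcal K_0$ of scalar-flat Kähler tensors. This space is the sum of two inequivalent nontrivial irreducible $U(2)$-modules, the trace-free Ricci part and the Bochner part.

At $y=(1,0)$ the components $(\mathcal B_{1\bar11\bar1},\mathcal B_{1\bar12\bar2},\mathcal B_{2\bar22\bar2})$ are proportional to $(0,1,-2)$. The Ricci part is therefore nonzero. So is the Bochner part, because a pure trace-free Ricci tensor has zero $1\bar12\bar2$ component. Hence the $\mathcal B(y)$ span $\mathcal K_0$, and their mean is zero. So there are distinct $y_j$ and numbers $s_j^0>0$ such that the $\mathcal B(y_j)$ span $\mathcal K_0$ and
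$$A=R_\omega(P)+\sum s_j^0\mathcal B(y_j).\tag{6.1}$$

**Approximate solution.** Let $t>0$ be small, $\varepsilon=t^2$ and $p_j=ty_j$. Let $\chi$ be a fixed cutoff as before. For $s$ in a small closed ball about $s^0$, define on the blow-up at the $p_j$ the Kähler form
$$\omega_{t,s}=\omega+i\partial\bar\partial\Big(\chi\sum s_j\varepsilon^2\log|z-p_j|^2\Big).$$
All estimates below are uniform in $s$.

Let $r=\varepsilon+\operatorname{dist}_\omega(\cdot,\{p_j\})$. Balls of radius a small multiple of $r$ have uniformly bounded geometry after rescaling. Let $\|\cdot\|_{k;\nu}$ be the supremum of $r^{-\nu}$ times the scale-invariant $C^{k,\alpha}$ norm on these balls. We have
$$\tau(\omega_{t,s})-\tau(A)=O\big(\varepsilon^2(t^2+r^2)r^{-4}\big),\tag{6.2}$$
with the corresponding scaled derivative bounds.

To see this where $r\le C\varepsilon$, note that the metric there is an $O(t^2)$ perturbation of a Burns metric. Where $\chi\ne1$ the error is $O(\varepsilon^2)$. Elsewhere, adding $\omega-\omega_0$ alone to $\omega_0$ gives scalar curvature $\tau(A)$, and adding one logarithmic term alone gives $0$. So only cross terms contribute. In each of them, one factor is $O(\varepsilon^2r^{-2})$ and another is $O(t^2+r^2)$, since $\varepsilon^2/t^2=t^2$. The two derivatives cost $r^{-2}$.

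By (6.2), $\|\tau(\omega_{t,s})-\tau(A)\|_{0;-7/2}\le C\varepsilon^2$.

**Linear estimate.** Let $L_t(\phi,c)=\tau'(i\partial\bar\partial\phi+c\gamma)$, computed at $\omega_{t,s}$. We claim that for small $t$,
$$\|d\phi\|_{3;-1/2}+|c|\le C\|L_t(\phi,c)\|_{0;-7/2}.\tag{6.3}$$
Otherwise there is a sequence with $t\to0$ along which the left side is $1$ and $\|L_t(\phi,c)\|_{0;-7/2}\to0$. We pass to subsequences and subtract constants from $\phi$ as needed.

An isolated singularity of a solution with $|d\phi|=O(|z|^{-1/2})$ is removable. Indeed, $\phi$ is then a constant plus $O(|z|^{1/2})$, so cutting off at radius $R$ produces an error $O(R^{1/2})$ in the weak equation. Hence the limit on $M_0\setminus\{P\}$ extends across $P$, and it vanishes by Lemma 8. So $c\to0$.

Schauder estimates now give points $x_t$ with $r(x_t)\to0$ at which $r^{1/2}|d\phi|$ is bounded below. Rescale lengths by $r(x_t)^{-1}$ and $\phi$ by $r(x_t)^{-1/2}$. We obtain a nonconstant limit of one of two kinds.

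*If $r(x_t)/\varepsilon\to\infty$*, the limit is biharmonic on $\mathbb C^2$ minus a finite nonempty set. It satisfies $|d\phi|\le C\operatorname{dist}^{-1/2}$, where the distance is to that set. The singularities are removable. Then $d\phi$ is entire, biharmonic and decaying, so it is zero. This is a contradiction.

*If $r(x_t)/\varepsilon$ stays bounded*, the limit solves $\mathcal D^*\mathcal D\phi=0$ on the Burns space, with $\phi=O(|z|^{1/2})$. The metric is Euclidean up to $O(|z|^{-2})$, so the flat bi-Laplacian of $\phi$ is $O(|z|^{-11/2})$. Cut off $\phi$ near the exceptional curve, convolve its bi-Laplacian with the logarithmic fundamental solution, and apply Liouville's theorem. This gives
$$\phi=c_1\log|z|+c_2+O(|z|^{-1}),$$
with derivative bounds. Integrating the divergence-form equation over large balls gives $c_1=0$. Integrating it against $\phi-c_2$ then gives $\mathcal D\phi=0$. So $\nabla^{1,0}\phi$ is a decaying holomorphic vector field, and it vanishes by the theorems of Hartogs and Liouville. This is again a contradiction, and (6.3) follows.

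**Conclusion.** On $(C^{4,\alpha}/\mathbb R)\oplus\mathbb R$ the operator $L_t$ has index zero. By (6.3) it has a uniformly bounded inverse. On a ball of radius $C\varepsilon^2$ in the norm of (6.3), the form $\eta=i\partial\bar\partial\phi+c\gamma$ has scale-invariant size $O(\varepsilon^2r^{-3/2})=O(\varepsilon^{1/2})$. So the nonlinear remainder of $\tau$ has Lipschitz constant $O(\varepsilon^{1/2})$ on this ball. The contraction principle gives $\eta$, continuous in $s$, with
$$\tau(\omega_{t,s}+\eta)=\tau(A).$$

At $P$ we have $r\asymp t$, so $|\partial^k\eta|=O(t^{5/2-k})$ for $k\le2$. Also $\omega_{t,s}(P)=\omega_0+O(t^2)$, and the first derivatives of $\omega_{t,s}$ at $P$ are $O(t)$. Let $R_{t,s}$ be the curvature of the solution at $P$ in the orthonormalized coordinate frame. By (6.1),
$$R_{t,s}-A\longrightarrow\sum(s_j-s_j^0)\mathcal B(y_j)\quad\text{uniformly in }s\text{ as }t\to0.$$
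Both sides lie in $\mathcal K_0$, and the right side is a surjective linear function of $s-s^0$. By Brouwer's theorem, for small $t$ there is an $s$ with $R_{t,s}=A$. The blow-up is projective. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

The case $n=2$ was noted after Lemma 4. For $n\ge3$ we must find the forms $B_T$ with $\theta_T=0$. This set is $GL(n,\mathbb C)$-invariant, so only the rank matters. Write $[X,Y]=T(X,Y)$.

Let $n=3$. Then $[X,Y]=N(X\times Y)$ for a matrix $N$, and $\theta_T=0$ means that $N$ is symmetric. After a change of basis, $N=\operatorname{diag}(n_1,n_2,n_3)$ and
$$B_T=-2\operatorname{diag}(n_2n_3,\ n_1n_3,\ n_1n_2).$$
The possible ranks are exactly $0$, $1$ and $3$.

For $n\ge4$ we use three further examples with $\theta_T=0$. Products not listed are zero.

- *Rank 2 on $\mathbb C^4$.* Let $e_1,e_2$ act on $\langle e_3,e_4\rangle$ by $\begin{pmatrix}1&0\\0&-1\end{pmatrix}$ and $\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Then $B_T=\operatorname{diag}(2,2,0,0)$.
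- *Rank 4 on $\mathbb C^4$.* Let $[e_1,e_2]=e_3$, $[e_1,e_3]=e_4$, $[e_2,e_4]=e_1$, $[e_3,e_4]=e_2$. Up to symmetry, the only nonzero entries are $B_T(e_1,e_4)=B_T(e_2,e_3)=-1$.
- *Rank 5 on $\mathbb C^5$.* Let $T_{ij}^k$ be the coefficients of $e^1\wedge(e^2\wedge e^3+e^4\wedge e^5)$. Then $B_T$ is negative definite on $\mathbb R^5$.

Direct sums of these, the three-dimensional examples and zero products give every rank from $0$ to $n$. The corollary now follows from Theorem 1. ∎
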